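\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title[Minimal realizations through irregular Toeplitz arrays]{Minimal realizations of countable Borel equivalence relations through irregular Toeplitz arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E15, 37B05; Secondary: 37A20, 37B10}

\keywords{Countable Borel equivalence relation, minimal action, Toeplitz subshift, odometer, compact graphing}


\begin{abstract}
We prove that every non-smooth aperiodic countable Borel equivalence relation is Borel isomorphic to the orbit equivalence relation of a minimal continuous action on the Baire space. It is also Borel isomorphic to the connectedness relation of a compact graph on the Cantor set with all components dense. To do so, we place the relation in the holes of an irregular Toeplitz system, and we fill the periodic positions with finite pieces of its own classes. The points added in this way carry no invariant measure and are absorbed by a Borel isomorphism. A related construction gives a Toeplitz subshift of $\{0,1\}^{\F_2}$ whose orbit equivalence relation is universal. These results answer four questions of Frisch, Kechris, Shinko and Vidny\'anszky.
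\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Countable Borel equivalence relations were identified in \cite{FM77} with the orbit equivalence relations of Borel actions of countable groups, and such an action can always be made continuous by a change of Polish topology. The systematic study of the topological properties that can be imposed along the way was begun by Frisch, Kechris, Shinko and Vidny\'anszky in \cite{FKSV}. They call a \emph{realization} of $E$ any equivalence relation Borel isomorphic to $E$. A realization on a Polish space is \emph{transitive} if some class is dense, and \emph{minimal} if every class is dense.

\medskip

It is proved in \cite{FKSV} that every aperiodic countable Borel equivalence relation on an uncountable space has a realization by a continuous action on the Baire space, a minimal $F_\sigma$ realization, and, in response to a question of Conley, a transitive $K_\sigma$ realization on the Cantor set. Stronger conclusions are obtained there for particular classes. The non-smooth hyperfinite relations and the compressible universal relations are realized by minimal subshifts. The hyperfinite and the compressible relations have \emph{compactly graphable} realizations, that is, realizations whose classes are the components of a compact graph on a compact metrizable space. Also, $\{0,1\}^{\F_3}$ has a minimal subshift with universal orbit equivalence relation. The following questions are left open in \cite[Sections 1.1--1.3]{FKSV}, where $E$ is aperiodic and its space is uncountable.
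\begin{enumerate}
\item[(Q1)] Does every non-smooth $E$ have a transitive realization by a continuous action on some Polish space?
\item[(Q2)] Does every non-smooth $E$ have a minimal $K_\sigma$ realization?
\item[(Q3)] Does every $E$ have a compactly graphable realization?
\item[(Q4)] Does $\{0,1\}^{\F_2}$ have a minimal subshift with universal orbit equivalence relation?
\end{enumerate}
Smooth relations have to be excluded from (Q2), by a theorem of Solecki \cite{So02}.

\medskip

In ergodic theory, minimal models are usually produced by writing every admissible pattern on a sparse set of positions (see \cite{FW89}, \cite{Do06}, \cite{We12} and \cite{El21}, and \cite{HaZi26} for quasi-invariant measures). These models agree with the given action only up to null sets. A realization, on the other hand, must account for every point. Orbits may not be discarded, and the orbits created by the construction must be matched with orbits of $E$. In particular, no new invariant measure may appear.

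\medskip

Toeplitz arrays, introduced in \cite{JaKe69} and extended to residually finite groups in \cite{CoPe08}, allow this kind of control. Following \cite{Wi84}, \cite{DoKa15} and \cite{CeCoGo23}, G\'omez \cite{Go23} constructed irregular Toeplitz subshifts that are measure isomorphic to their odometers. In his construction, every pattern that may occur on the holes is planted at periodic positions, so that it recurs in every orbit. The densities of these insertions are summable, and every invariant measure sees only the prescribed filling of the holes.

\medskip

We apply this idea with an arbitrary countable Borel equivalence relation as the prescribed filling. The patterns planted at periodic positions are then finite pieces of its classes. They make every orbit dense, and they also allow us to extend the generators of the relation continuously from the holes to the whole space. The only new points are the Toeplitz arrays themselves. By irregularity they carry no invariant measure, and the classification of hyperfinite relations then removes them. This gives our main result, which answers (Q1) and (Q2).

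\begin{theorem}\label{theo:main1}
Let $E$ be an aperiodic countable Borel equivalence relation on an uncountable standard Borel space. The following statements are equivalent.
\begin{enumerate}
\item $E$ is not smooth.
\item $E$ is Borel isomorphic to the orbit equivalence relation of a continuous action of $\F_\infty$ on the Baire space $\N^\N$ in which one of the free generators already acts minimally.
\item $E$ has a minimal compactly graphable realization on the Cantor set.
\item $E$ has a minimal $K_\sigma$ realization on a Polish space.
\end{enumerate}
\end{theorem}

The answer to (Q3) is a consequence.

\begin{corollary}\label{coro:main2}
Every aperiodic countable Borel equivalence relation on an uncountable standard Borel space has a compactly graphable realization.
\end{corollary}

Planting all patterns around a single hole of a non-free odometer answers (Q4).

\begin{theorem}\label{theo:main3}
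For every countable non-abelian free group $\Gamma$, there is a Toeplitz subshift of $\{0,1\}^\Gamma$ whose orbit equivalence relation is universal.
\end{theorem}

In Theorem \ref{theo:main1} the action generating $E$ has to be changed, even when $E$ comes from a free action of $\Z$ (see Proposition \ref{same-group}). The theorem makes no claim about realizations by continuous actions on compact spaces, which are the subject of a separate question in \cite{FKSV}.

The paper is arranged as follows. Section \ref{sec:prelim} collects the definitions and the known results that we use. In Section \ref{sec:odometer} we find, inside every aperiodic relation, an automorphism that factors onto a suitable part of an odometer. Section \ref{sec:toeplitz} contains the construction of the irregular Toeplitz system and the extension of the generators. In Section \ref{sec:minimal} we compactify this system and prove Theorem \ref{theo:main1} and Corollary \ref{coro:main2}. Theorem \ref{theo:main3} is proved in Section \ref{sec:free}.

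\section{Preliminaries}\label{sec:prelim}

\subsection{Continuous actions and graphs}\label{subsec:actions}
We let $\N=\{0,1,2,\dots\}$. A continuous action of a countable group on a Polish space is \emph{minimal} if all its orbits are dense. For such an action, every invariant Borel set is meager or comeager \cite[Theorem 8.46]{Ke95}.

We use two more facts from \cite{Ke95}. First, a non-empty zero-dimensional Polish space in which every compact set has empty interior is homeomorphic to $\N^\N$ \cite[Theorem 7.7]{Ke95}. In particular, every non-empty clopen subset of $\N^\N$ is homeomorphic to the Cantor set minus a countable dense set. Second, suppose we are given a Borel action of a countable group on a standard Borel space $X$ and a Borel map from $X$ to the Cantor set. Then both are continuous for some zero-dimensional Polish topology that generates the Borel structure of $X$ \cite[Section 13]{Ke95}.

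A \emph{graph} on $K$ is a symmetric irreflexive subset of $K\times K$. If $K$ and the graph are compact, then the pairs joined by a path of length at most $n$ form a compact set. Hence compactly graphable relations are $K_\sigma$.

\subsection{Countable Borel equivalence relations}\label{subsec:cber}
Let $E$ be a Borel equivalence relation with countable classes on a standard Borel space $X$. It is \emph{aperiodic} if all its classes are infinite, and \emph{hyperfinite} if it is induced by a Borel action of $\Z$. A \emph{Borel reduction} of $E$ to $F$ is a Borel map $f$ such that $xEx'$ if and only if $f(x)Ff(x')$. If $f$ is bijective, it is a \emph{Borel isomorphism}, and we write $E\cong F$. The relation $E$ is \emph{smooth} if it reduces to equality on $\mathbb{R}$, and \emph{universal} if every countable Borel equivalence relation reduces to it. A Borel probability measure is \emph{$E$-invariant} if it is preserved by every partial Borel bijection whose graph lies in $E$.

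We write $E|A$ for restrictions, $E\oplus F$ for disjoint unions, and $I_\Z$ for the relation on $\Z$ with one class. We write $E_t$ for tail equivalence on $\{0,1\}^\N$, which is aperiodic, hyperfinite, non-smooth, and has no invariant measure. The following results are known.

\begin{enumerate}
\item[(F1)] $E$ is the union of the graphs of countably many Borel involutions (\cite{FM77}; see \cite[Theorem 1.3]{KM04}).
\item[(F2)] If $E$ is aperiodic and $q\geq1$, then $E$ contains a Borel equivalence relation on $X$ all of whose classes have exactly $q$ elements \cite[Proposition 7.4]{KM04}.
\item[(F3)] If $E$ has no invariant probability measure, then $E\cong E\times I_\Z$ (\cite{Na90}, \cite[Theorem 4.3.1]{BK96} and \cite[Proposition 2.5]{DJK94}).
\item[(F4)] If $E$ is not smooth, then $E|B\cong E_t$ for some invariant Borel set $B$ (\cite{HKL90} and \cite[Theorem 7.1 and Proposition 2.3]{DJK94}).
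\item[(F5)] If $E$ is aperiodic, hyperfinite, non-smooth, and has no invariant probability measure, then $E\cong E_t$ \cite[Theorem 9.1]{DJK94}.
\item[(F6)] The shift action of $\F_2$ on $\{0,1\}^{\F_2}$ induces a universal relation \cite[Proposition 1.8]{DJK94}.
\item[(F7)] A $K_\sigma$ equivalence relation on a Polish space that has more than one class, and all of whose classes are dense, is not smooth \cite{So02}.
\end{enumerate}

The next standard consequence is what allows us to add points.

\begin{lemma}\label{absorb}
Let $E$ be non-smooth, and let $R$ be an aperiodic hyperfinite relation with no invariant probability measure. Then $E\oplus R\cong E$.
\end{lemma}
\begin{proof}
By (F4), $E\cong E'\oplus E_t$ for some $E'$. By (F5), $E_t\oplus R\cong E_t$.
\end{proof}

\subsection{Odometers and Toeplitz subshifts}\label{subsec:odometers}
We refer to \cite{CoPe08} for this subsection. Let $(\Gamma_n)_{n\geq1}$ be a decreasing sequence of finite index subgroups of a countable group $\Gamma$, not necessarily normal. The associated \emph{odometer} is $\varprojlim\Gamma/\Gamma_n$, with the action of $\Gamma$ by left multiplication. This action is minimal. A \emph{cylinder of level $n$} is a fiber of the projection onto $\Gamma/\Gamma_n$.

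The shift on $\{0,1\}^\Gamma$ is given by $\sigma^hx(g)=x(h^{-1}g)$. An element $\eta\in\{0,1\}^\Gamma$ is a \emph{Toeplitz array} if for every $g\in\Gamma$ there is a finite index subgroup $N$ such that $\eta$ is constant on $Ng$. The orbit closure of a Toeplitz array is called a \emph{Toeplitz subshift}, and it is minimal.

\section{Odometer factors of aperiodic relations}\label{sec:odometer}

For $k\geq1$, let $q_k=4^k$ and $\Sigma_k=\{0,\dots,q_k-1\}$. We write the dyadic odometer as $\Omega=\prod_{k\geq1}\Sigma_k$, with addition with carry. Its Haar measure $\nu$ is the only probability measure invariant under $\xi\mapsto\xi+1$.

A \emph{word of length $k$} is an element $u\in\Sigma_1\times\dots\times\Sigma_k$. It determines a cylinder $[u]\subseteq\Omega$ and an integer
\[
\val(u)=u_1+u_2q_1+\dots+u_kq_1\cdots q_{k-1}.
\]
If $u$ and $u'$ have the same length, then adding $\val(u')-\val(u)$ to a point of $[u]$ replaces the prefix $u$ by $u'$ and changes no other digit. The integers are the points of $\Omega$ whose digits are eventually $0$ or eventually maximal. If $\xi\notin\Z$, then $\xi+\Z$ is the set of points that differ from $\xi$ in finitely many digits.

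We say that the $k$-th digit is \emph{filled} if it belongs to
\[
P_k=\{0,1,\dots,2^k-2\}\cup\{q_k-1\}.
\]
Thus $|P_k|=2^k$. The set of \emph{holes} is the closed set
\[
H=\{\xi\in\Omega:\xi_k\notin P_k\text{ for every }k\}.
\]
Let $\Omega_0$ be the set of points with finitely many filled digits, and let $\Omega_1=\Omega\setminus\Omega_0$. Since $0$ and $q_k-1$ are filled, and $\sum_k|P_k|/q_k<\infty$, we have
\begin{equation}\label{irregular}
\Z\subseteq\Omega_1,\qquad \Omega_0=H+\Z,\qquad \nu(H)>0,\qquad \nu(\Omega_1)=0.
\end{equation}
This is the irregularity condition of \cite{Go23}.

\begin{proposition}\label{factor}
Let $E$ be an aperiodic countable Borel equivalence relation on $X$. There are a Borel automorphism $T$ of $X$ and a Borel map $\omega:X\to\Omega_0$ such that $(Tx)\,E\,x$ and $\omega(Tx)=\omega(x)+1$ for every $x\in X$.
\end{proposition}
\begin{proof}
Fix a Borel linear order on $X$. Put $X_0=X$, and let $\pi_0$ be the identity. Suppose that $E|X_{k-1}$ is aperiodic and that $\pi_{k-1}:X\to X_{k-1}$ has been defined. By (F2), choose a Borel subrelation $R_k$ of $E|X_{k-1}$ with classes of size $q_k$, and let $X_k$ be the set of least elements of its classes. Then $E|X_k$ is aperiodic. Let $\pi_k(x)$ be the least element of the $R_k$-class of $\pi_{k-1}(x)$, and let $\omega'_k(x)\in\Sigma_k$ be the position of $\pi_{k-1}(x)$ in that class.

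This defines a Borel map $\omega':X\to\Omega$. By induction,
\[
x\longmapsto(\pi_k(x),\omega'_1(x),\dots,\omega'_k(x))
\]
is a Borel bijection of $X$ onto $X_k\times\Sigma_1\times\dots\times\Sigma_k$. Moreover, $\pi_k(x)\,E\,x$, and the digits $\omega'_j(x)$ with $j>k$ depend only on $\pi_k(x)$. Hence the preimages of two cylinders of the same level are matched by a Borel bijection whose graph lies in $E$. It follows that $\omega'$ sends every $E$-invariant probability measure to $\nu$.

Let $B$ be the $E$-saturation of $(\omega')^{-1}(\Omega_1)$. By \eqref{irregular}, $B$ is null for every $E$-invariant probability measure, so $E|B$ has no such measure. By (F3), we may identify $E|B$ with $(E|B)\times I_\Z$. Fix $\xi^*\in H$, and on this part define
\[
T(x,n)=(x,n+1),\qquad\omega(x,n)=\xi^*+n.
\]

On $X\setminus B$ put $\omega=\omega'$, which takes values in $\Omega_0$. If $x\notin B$, then $\omega(x)+1$ differs from $\omega(x)$ only in the first $k$ digits, for some $k$. Let $Tx$ be the point with $\pi_k(Tx)=\pi_k(x)$ whose first $k$ digits are those of $\omega(x)+1$. This does not depend on the choice of $k$. The same rule with $\omega(x)-1$ gives the inverse of $T$.
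\end{proof}

\section{Irregular Toeplitz systems}\label{sec:toeplitz}

Throughout this section, $E$ is an aperiodic countable Borel equivalence relation on an uncountable standard Borel space $X$, and $T$ and $\omega$ are given by Proposition \ref{factor}. The set
\[
A=\omega^{-1}(H)
\]
meets every $T$-orbit, by \eqref{irregular}. In particular, it is uncountable.

By (F1), there are Borel involutions $\gamma_1,\gamma_2,\dots$ of $A$ whose graphs have union $E|A$. Extend them to $X$ by the identity, and let $G$ be the group generated by them and by $T$. Give $X$ a compatible zero-dimensional Polish topology in which $\omega$ and all elements of $G$ are continuous. Then $A$ is closed in $X$. Fix an $E|A$-invariant countable dense subset $\{a_1,a_2,\dots\}$ of $A$, and finite sets
\[
\{1_G\}=D_0\subseteq D_1\subseteq D_2\subseteq\cdots
\]
with union $G$.

\subsection{The periodic positions}
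Let $W_k$ be the set of words of length $k$ whose only filled digit is the last one. The cylinders $[u]$, with $u\in W_k$ and $k\geq1$, partition $\Omega\setminus H$.

The \emph{$k$-block} of $a\in A$ is the set of points $T^na\in A$ such that $\omega(T^na)$ and $\omega(a)$ agree in all digits of index at least $k$. The $k$-blocks partition $A$. Each of them contains exactly one point for each choice of $k-1$ initial digits, none of them filled.

Choose $2^k$ distinct $k$-blocks whose union $F_k$ contains $a_1,\dots,a_k$, and index them by $P_k$. For $u\in W_k$, let $\iota_k(u)$ be the point of the block with index $u_k$ whose first $k-1$ digits are $u_1,\dots,u_{k-1}$. Then $\iota_k:W_k\to F_k$ is a bijection, and
\begin{equation}\label{block}
\iota_k(u')=T^{\val(u')-\val(u)}\iota_k(u)\quad\text{whenever }u,u'\in W_k\text{ and }u_k=u'_k.
\end{equation}

The set $F_k$ is not invariant under the involutions, so we record how far a point is from its boundary. The \emph{depth} of $u\in W_k$ is
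\[
d(u)=\max\{j\leq k-1: A\cap D_j\iota_k(u)\subseteq F_k\}.
\]

\begin{lemma}\label{depth}
For every $g\in G$ and $j\in\N$ there is $j'\in\N$ with the following property. If $k\geq1$, $u\in W_k$, $d(u)\geq j'$ and $g\iota_k(u)\in A$, then $g\iota_k(u)=\iota_k(u')$ for some $u'\in W_k$ with $d(u')\geq j$.
\end{lemma}
\begin{proof}
Take $j'\geq j$ such that $D_jg\subseteq D_{j'}$. Then $j\leq k-1$ and $A\cap D_jg\iota_k(u)\subseteq F_k$. In particular, $g\iota_k(u)\in F_k$.
\end{proof}

\subsection{Construction of the system}
Our alphabet is the zero-dimensional Polish space $\mathcal A=A\times(\N\cup\{\infty\})$, where $\N\cup\{\infty\}$ is the one-point compactification of $\N$. Define a locally constant map $\varphi:\Omega\setminus H\to\mathcal A$ by
\[
\varphi(\xi)=(\iota_k(u),d(u))\quad\text{for }\xi\in[u],\ u\in W_k.
\]
Let $Y^+$ be the set of pairs $(\xi,w)\in\Omega\times\mathcal A^\Z$, with $w_n=(r_n,\theta_n)$, that satisfy the following conditions for all $n,m\in\Z$.
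\begin{enumerate}
\item[(Y1)] If $\xi+n\notin H$, then $w_n=\varphi(\xi+n)$.
\item[(Y2)] If $\xi+n\in H$, then $\theta_n=\infty$ and $\omega(r_n)=\xi+n$.
\item[(Y3)] If $\xi+n\in H$ and $\xi+m\in H$, then $r_m=T^{m-n}r_n$.
\end{enumerate}
The map $S(\xi,(w_n)_n)=(\xi+1,(w_{n+1})_n)$ is a homeomorphism of $Y^+$. For $y=(\xi,w)$, we write $p(y)=\xi$, $r(y)=r_0$ and $\theta(y)=\theta_0$. By the definition of $\iota_k$ and by (Y2),
\begin{equation}\label{digits}
p(y)\text{ and }\omega(r(y))\text{ agree in their first }\theta(y)\text{ digits}.
\end{equation}

For $x\in X$, let $\Psi(x)=(\omega(x),w)$, where
\[
w_n=\begin{cases}(T^nx,\infty)&\text{if }T^nx\in A,\\ \varphi(\omega(x)+n)&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{polish}
The space $Y^+$ is Polish and zero-dimensional. The map $p$ is a bijection from $p^{-1}(\Omega_1)$ onto $\Omega_1$. The map $\Psi$ is a Borel bijection from $X$ onto $p^{-1}(\Omega_0)$ with $\Psi T=S\Psi$, and $\Psi(A)=p^{-1}(H)$.
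\end{lemma}
\begin{proof}
For fixed $n$ and $m$, the set where (Y1) fails is open. The sets where (Y2) and (Y3) fail are intersections of a closed set with an open set. Thus $Y^+$ is a $G_\delta$ subset of $\Omega\times\mathcal A^\Z$.

If $\xi\in\Omega_1$, then $\xi+n\notin H$ for every $n$. So (Y1) determines $w$, and the other two conditions are vacuous. If $\xi\in\Omega_0$, choose $n$ with $\xi+n\in H$. Conditions (Y1)--(Y3) then say exactly that $(\xi,w)=\Psi(T^{-n}r_n)$. The same formula recovers $x$ from $\Psi(x)$. The remaining assertions are immediate from the definition of $\Psi$.
\end{proof}

The points of $p^{-1}(\Omega_1)$ are Toeplitz sequences over $\mathcal A$. The next lemma describes the topology at the holes.

\begin{lemma}\label{convergence}
Let $a\in A$, and let $(y_i)$ be a sequence in $Y^+$. Then $y_i\to\Psi(a)$ if and only if $r(y_i)\to a$ and $\theta(y_i)\to\infty$.
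\end{lemma}
\begin{proof}
The condition is clearly necessary, so assume that it holds. By \eqref{digits} and the continuity of $\omega$, we have $p(y_i)\to\omega(a)$. Fix $n\in\Z$. We must show that the $n$-th symbol of $y_i$ converges to that of $\Psi(a)$.

If $\omega(a)+n\notin H$, then both symbols equal $\varphi(\omega(a)+n)$ for large $i$, because $\varphi$ is locally constant.

Suppose that $\omega(a)+n\in H$. Then $\omega(a)+n$ is obtained from $\omega(a)$ by replacing a prefix $s$ by a word $s'$ of the same length $j$. Neither word has a filled digit, and $n=\val(s')-\val(s)$. For large $i$, we have $\theta(y_i)\geq j$, and both $p(y_i)$ and $\omega(r(y_i))$ begin with $s$. In particular, $T^nr(y_i)\in A$. There are two cases.

{\bf Case 1:} $p(y_i)\in H$. Then $y_i=\Psi(r(y_i))$, and its $n$-th symbol is $(T^nr(y_i),\infty)$.

{\bf Case 2:} $p(y_i)\in[u]$ with $u\in W_k$. Then $r(y_i)=\iota_k(u)$ and $k-1\geq d(u)=\theta(y_i)\geq j$. Let $u'\in W_k$ be obtained from $u$ by replacing $s$ by $s'$. We have $p(y_i)+n\in[u']$, and $\iota_k(u')=T^nr(y_i)$ by \eqref{block}. So the $n$-th symbol of $y_i$ is $(T^nr(y_i),d(u'))$. By Lemma \ref{depth} with $g=T^n$, the number $d(u')$ is as large as we wish once $\theta(y_i)$ is large enough.

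Since $T^n$ is continuous on $X$, the $n$-th symbol of $y_i$ converges to $(T^na,\infty)$.
\end{proof}

\begin{proposition}\label{minimal}
Every non-empty open set $V\subseteq Y^+$ contains $p^{-1}[u]$ for some word $u$. Consequently, every forward orbit and every backward orbit of $S$ is dense.
\end{proposition}
\begin{proof}
Let $y\in V$. If $p(y)\in\Omega_1$, then any finitely many symbols of $y$ are constant on the preimage of a small enough cylinder around $p(y)$, by (Y1). This proves the claim in that case.

If $p(y)\in\Omega_0$, we may replace $V$ by its image under a power of $S$, since translates of cylinders are cylinders. So assume that $y=\Psi(a)$ with $a\in A$. By Lemma \ref{convergence}, there are a neighborhood $U$ of $a$ in $A$ and $j\in\N$ such that
\[
\{y'\in Y^+: r(y')\in U,\ \theta(y')\geq j\}\subseteq V.
\]
Choose $a_i\in U$. The finite set $A\cap D_ja_i$ is contained in $\{a_1,a_2,\dots\}$, and hence in $F_k$ for some $k>j$. Then $u=\iota_k^{-1}(a_i)$ has depth at least $j$, and therefore $p^{-1}[u]\subseteq V$.

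The last assertion holds because every forward or backward orbit of $\xi\mapsto\xi+1$ meets every cylinder.
\end{proof}

\subsection{Extension of the generators}

\begin{proposition}\label{extension}
Let $\gamma$ be one of the involutions $\gamma_j$. There is a continuous involution $\widehat\gamma$ of $Y^+$ such that $\widehat\gamma\Psi(a)=\Psi(\gamma a)$ for $a\in A$, and such that $\widehat\gamma y$ lies in the $S$-orbit of $y$ whenever $y\notin\Psi(A)$.
\end{proposition}
\begin{proof}
Define $\widehat\gamma$ on $\Psi(A)$ as in the statement. Let $u\in W_k$. If $\gamma\iota_k(u)=\iota_k(u')$ for some $u'\in W_k$, let $\widehat\gamma=S^{\val(u')-\val(u)}$ on $p^{-1}[u]$. If $\gamma\iota_k(u)\notin F_k$, let $\widehat\gamma$ be the identity on $p^{-1}[u]$. In the first case, $\widehat\gamma$ exchanges $p^{-1}[u]$ and $p^{-1}[u']$. Thus $\widehat\gamma$ is an involution of $Y^+$. It is continuous outside $\Psi(A)$, because the sets $p^{-1}[u]$ are open.

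Suppose now that $y_i\to\Psi(a)$ with $a\in A$, so that $r(y_i)\to a$ and $\theta(y_i)\to\infty$. If $p(y_i)\in H$, then $r(\widehat\gamma y_i)=\gamma r(y_i)$ and $\theta(\widehat\gamma y_i)=\infty$. If $p(y_i)\in[u]$ with $u\in W_k$, and $i$ is large, then Lemma \ref{depth} gives $\gamma\iota_k(u)=\iota_k(u')$ with $d(u')$ as large as we wish. In this case $p(\widehat\gamma y_i)\in[u']$, so $r(\widehat\gamma y_i)=\gamma r(y_i)$ and $\theta(\widehat\gamma y_i)=d(u')$.

Hence $r(\widehat\gamma y_i)\to\gamma a$ and $\theta(\widehat\gamma y_i)\to\infty$. By Lemma \ref{convergence}, $\widehat\gamma y_i\to\Psi(\gamma a)$.
\end{proof}

\begin{proposition}\label{baire}
Suppose that $E$ is not smooth. There are a space $Y$ homeomorphic to $\N^\N$, a countable group $\Lambda$ of homeomorphisms of $Y$, and an element $S\in\Lambda$ such that:
\begin{enumerate}
\item the orbit equivalence relation of $\Lambda$ is Borel isomorphic to $E$;
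\item every forward orbit and every backward orbit of $S$ is dense;
\item $Y$ is the disjoint union of two clopen sets exchanged by $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda$ be generated by $S$ and the involutions $\widehat\gamma_j$. On $p^{-1}(\Omega_1)$ its orbits are the $S$-orbits. In particular, $p^{-1}(\Z)$ is a single $\Lambda$-orbit. Put $Y=Y^+\setminus p^{-1}(\Z)$, which is an invariant $G_\delta$ set.

By Proposition \ref{minimal}, both $Y$ and its complement are dense in $Y^+$. If a compact set $C\subseteq Y$ contained $V\cap Y$ for a non-empty open set $V\subseteq Y^+$, then it would contain $V$, which is impossible. So $Y$ is homeomorphic to $\N^\N$. Statement (2) is Proposition \ref{minimal}. The sets in (3) are given by the parity of the first digit of $p(y)$.

Identify $p^{-1}(\Omega_0)$ with $X$ through $\Psi$. Each generator of $\Lambda$ preserves every $E$-class. Conversely, let $xEx'$. There are $n$ and $n'$ with $T^nx,T^{n'}x'\in A$, and some $\gamma_j$ maps the first of these points to the second. Hence $\Lambda$ induces exactly $E$ on $p^{-1}(\Omega_0)$.

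On the rest of $Y$, the map $p$ identifies the orbit equivalence relation of $\Lambda$ with the relation $R$ induced by $\xi\mapsto\xi+1$ on $\Omega_1\setminus\Z$. This relation is aperiodic and hyperfinite. It has no invariant probability measure, since such a measure would be $\nu$, and $\nu(\Omega_1)=0$ by \eqref{irregular}. Thus $\Lambda$ induces $E\oplus R$, and Lemma \ref{absorb} gives (1).
\end{proof}

\section{Minimal realizations on the Cantor set}\label{sec:minimal}

We now compactify the Baire space by a countable set, which becomes one additional class. The use of such a compactification follows the construction of transitive $K_\sigma$ realizations in \cite{FKSV}. Minimality of $S$ lets us go further and replace all the generators by small perturbations of the graph of $S$.

\begin{proposition}\label{graph}
Let $Y$, $\Lambda$ and $S$ be as in Proposition \ref{baire}, and let $E_\Lambda$ be the orbit equivalence relation. There is an embedding of $Y$ in a Cantor set $K$, with $Y$ dense and $Q=K\setminus Y$ countable and dense, such that the classes of $E_\Lambda\cup(Q\times Q)$ are the components of a compact graph on $K$.
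\end{proposition}
\begin{proof}
Embed the two clopen sets exchanged by $S$ in disjoint Cantor sets $K_0$ and $K_1$, each as the complement of a countable dense set. Let $K=K_0\sqcup K_1$. Choose a compatible metric $\rho$ on $K$ with $\rho(K_0,K_1)\geq1$, and give $K\times K$ the maximum metric. Closures will be taken in $K\times K$.

Call $L\subseteq Y\times Y$ \emph{proper} if every sequence in $L$, one of whose two coordinates converges in $Y$, has a subsequence converging to a point of $L$. For such a set,
\begin{equation}\label{proper}
\overline L\subseteq L\cup(Q\times Q).
\end{equation}
The graph $L_0=\{(y,Sy):y\in Y\}$ is proper.

\medskip

{\bf Step 1: Edges for the elements of $\Lambda$.} Write $\Lambda=\{\lambda_1,\lambda_2,\dots\}$. For $n\geq1$, choose a non-empty clopen set $U_n\subseteq Y$ such that $SU_n$ has $\rho$-diameter less than $1/n$. For $y\in Y$, let $e_n(y)=S^ky$, where $k\geq0$ is the first time at which $S^ky\in U_n$. This time is finite and locally constant, so $e_n$ is continuous.

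We claim that if $e_n(y_i)\to z\in Y$, then $(y_i)$ has a subsequence that converges in $Y$. Choose $m\geq1$ with $S^{-m}z\in U_n$. For large $i$ we have $S^{-m}e_n(y_i)\in U_n$, so the entry time of $y_i$ is less than $m$. Along a subsequence it equals a constant $k$, and then $y_i\to S^{-k}z$. This proves the claim.

Since $S$ and $\lambda_n$ are homeomorphisms, the claim shows that
\[
L_n=\{(e_n(y),Se_n(\lambda_ny)):y\in Y\}
\]
is proper. It is contained in $E_\Lambda$, and $L_0\cup L_n$ connects every $y$ to $\lambda_ny$. Moreover, $L_n\subseteq U_n\times SU_n$. So every point of $L_n$ is at distance less than $1/n$ from $L_0$.

\medskip

{\bf Step 2: Edges for the new class.} Write $Q=\{c_0,c_1,\dots\}$. For $n\geq1$, choose $y\in Y$ with $\rho(y,c_n)<1/n$, and then $m\geq1$ with $\rho(S^my,c_0)<1/n$. Choose $b_0,\dots,b_m\in Q$ with $b_0=c_n$, $b_m=c_0$ and $\rho(b_i,S^iy)<1/n$ for every $i$. The finite set
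\[
M_n=\{(b_i,b_{i+1}):0\leq i<m\}\subseteq Q\times Q
\]
connects $c_n$ to $c_0$. Each of its points is at distance less than $1/n$ from $L_0$.

\medskip

{\bf Step 3: The graph.} Let
\[
L=\overline{L_0}\cup\bigcup_{n\geq1}(\overline{L_n}\cup M_n).
\]
A sequence in $L$ either has a subsequence in one of these compact sets, or has distance to $\overline{L_0}$ tending to zero. Hence $L$ is compact. By the choice of $\rho$, it is contained in $(K_0\times K_1)\cup(K_1\times K_0)$, so it misses the diagonal. Thus $L\cup L^{-1}$ is a compact graph. It is contained in $E_\Lambda\cup(Q\times Q)$ by \eqref{proper}, and it connects every class by Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main1}]
Assume (1). Proposition \ref{baire} gives (2), on mapping $\F_\infty$ onto $\Lambda$ with the first generator sent to $S$. The relation of Proposition \ref{graph} has all its classes dense in $K$. It is Borel isomorphic to $E\oplus I_\Z$, and hence to $E$ by Lemma \ref{absorb}. This gives (3).

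Statement (3) implies (4), as noted in Subsection \ref{subsec:actions}, and (4) implies (1) by (F7).

Finally, assume (2). Every invariant Borel set is meager or comeager, so a Borel reduction to equality would be constant on a comeager set. This is impossible, since every orbit is meager. Thus (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main2}]
The non-smooth case is contained in Theorem \ref{theo:main1}. A smooth relation is hyperfinite, and aperiodic hyperfinite relations have compactly graphable realizations by \cite[Section 1.3]{FKSV}.
\end{proof}

\begin{remark}
{\rm Identify $Y$ with the irrational points of $[0,1]$, and make the rational points one class. The graph of each element of $\Lambda$ is proper. So \eqref{proper} shows that every non-smooth aperiodic relation also has a minimal $K_\sigma$ realization on the interval.}
\end{remark}

We end the section by showing that Theorem \ref{theo:main1} has no analogue for Borel conjugacy of actions. The next proposition applies, for instance, to two disjoint copies of an irrational rotation, whose orbit equivalence relation is aperiodic and non-smooth.

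\begin{proposition}\label{same-group}
Let a countable group $\Gamma$ act minimally on non-empty compact metrizable spaces $Z_1$ and $Z_2$. The action on $Z_1\sqcup Z_2$ is not Borel conjugate to a minimal continuous action on a Polish space.
\end{proposition}
\begin{proof}
Suppose that $f$ is a Borel conjugacy onto a minimal action on a Polish space $Y$. One of the disjoint invariant Borel sets $f(Z_1)$ and $f(Z_2)$ is meager, say the first. Then there is a closed nowhere dense set $C\subseteq Y$ such that $Z_1\cap f^{-1}(C)$ is non-meager in $Z_1$. This Borel set is comeager in a non-empty open set $V\subseteq Z_1$.

By minimality and compactness, $Z_1=FV$ for some finite set $F\subseteq\Gamma$. Thus $Z_1\cap f^{-1}(FC)$ is comeager in $Z_1$, and it contains a whole orbit. The image of that orbit lies in the nowhere dense set $FC$, which contradicts the minimality of $Y$.
\end{proof}

\section{Universal Toeplitz subshifts of free groups}\label{sec:free}

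In this section the set of holes is a single point of the odometer, and the patterns planted near it are indexed by its stabilizer.

\begin{proposition}\label{stabilizer}
Let $(\Gamma_n)_{n\geq1}$ be a decreasing sequence of finite index subgroups of a countable group $\Gamma$, with infinite intersection $\Delta$. Suppose that each $\Gamma_n$ contains an element $g_n$ with $\Delta\cap g_n\Delta g_n^{-1}=\{1_\Gamma\}$. Then there are a Toeplitz subshift $Z\subseteq\{0,1\}^\Gamma$ and a continuous reduction of the shift relation on $\{0,1\}^\Delta$ to the shift relation on $Z$.
\end{proposition}
\begin{proof}
Let $O=\varprojlim\Gamma/\Gamma_n$, with a compatible metric. The base point $o=(\Gamma_n)_n$ has stabilizer $\Delta$. The points $g_no$ have trivial stabilizer in $\Delta$, so they differ from $o$, and they converge to $o$. By minimality, $O$ has no isolated points, and so $O\setminus\Gamma o$ is dense. Let $N_n$ be the normal core of $\Gamma_n$. It has finite index and preserves every cylinder of level $n$.

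\medskip

{\bf Step 1: The subshift.} Let $(B_n,\beta_n)_{n\geq1}$ list all pairs with $1_\Gamma\in B_n\subseteq\Delta$, $B_n$ finite, and $\beta_n\in\{0,1\}^{B_n}$, each pair appearing infinitely often. We choose non-empty clopen sets $C_n\subseteq O$ such that the sets
\[
\delta^{-1}C_n\qquad(n\geq1,\ \delta\in B_n)
\]
are pairwise disjoint, do not contain $o$, and lie within distance $1/n$ of $o$. This is done by induction. The sets already chosen form a closed set that misses $o$. For large $m$, the points $\delta^{-1}g_mo$ with $\delta\in B_n$ are distinct, different from $o$, and close to $o$. So we may take for $C_n$ a small clopen neighborhood of $g_mo$.

Let $U$ be the union of the sets $\delta^{-1}C_n$ with $\beta_n(\delta)=1$. Its indicator function $1_U$ is locally constant on $O\setminus\{o\}$. For $\xi\in O$, define
\[
\eta_\xi(g)=1_U(g^{-1}\xi),\qquad g\in\Gamma.
\]
Then $\sigma^h\eta_\xi=\eta_{h\xi}$. Suppose that $\xi\notin\Gamma o$. For each $g$, the function $1_U$ is constant on a cylinder of some level $n$ around $g^{-1}\xi$, and so $\eta_\xi$ is constant on $N_ng$. Thus $\eta_\xi$ is a Toeplitz array. Moreover, $\xi'\mapsto\eta_{\xi'}$ is continuous at $\xi$. Since $O$ is minimal, all the arrays $\eta_\xi$ with $\xi\notin\Gamma o$ have the same orbit closure $Z$.

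\medskip

{\bf Step 2: Every filling of the holes occurs.} For $y\in\{0,1\}^\Delta$, let $x_y$ be equal to $y$ on $\Delta$ and to $\eta_o$ on $\Gamma\setminus\Delta$. The map $y\mapsto x_y$ is continuous. It is $\Delta$-equivariant, because $\Delta$ fixes $\eta_o$.

Choose $n_i\to\infty$ such that the sets $B_{n_i}$ increase to $\Delta$ and $\beta_{n_i}=y|_{B_{n_i}}$. Choose $\xi_i\in C_{n_i}\setminus\Gamma o$. Then $\eta_{\xi_i}$ agrees with $y$ on $B_{n_i}$, and $\xi_i\to o$. If $g\notin\Delta$, then $g^{-1}o\neq o$, and therefore $\eta_{\xi_i}(g)\to\eta_o(g)$. Hence $\eta_{\xi_i}\to x_y$, and $x_y\in Z$.

\medskip

{\bf Step 3: The map is a reduction.} It suffices to show that $\sigma^hx_y=x_{y'}$ implies $h\in\Delta$. Suppose that $h\notin\Delta$. The equality gives
\[
1_U(g^{-1}ho)=1_U(g^{-1}o)\quad\text{for every }g\notin\Delta\cup h\Delta.
\]
Choose $n$ such that the cylinder of level $n$ around $ho$ misses $o$, and $1_U$ has a constant value $c$ on it. If $g\in N_n$, then $g^{-1}ho$ lies in that cylinder, and in particular $g\notin h\Delta$. It follows that $1_U=c$ on $N_no\setminus\{o\}$.

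Finitely many translates of $\overline{N_no}$ cover $O$, so this set has non-empty interior. The interior is $N_n$-invariant and meets $N_no$, so it contains $o$. Therefore it contains a set $C_m$ with $\beta_m(1_\Gamma)=1-c$. Then $N_no$ meets $C_m$, where $1_U=1-c$. Since $o\notin C_m$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main3}]
Let $\Gamma'$ be a finite index subgroup of $\Gamma$ of rank at least three, and let $\Delta\cong\F_2$ be generated by two elements of a basis of $\Gamma'$. As a proper free factor, $\Delta$ has infinite index in $\Gamma'$, and $\Delta\cap g\Delta g^{-1}$ is trivial for every $g\in\Gamma'\setminus\Delta$.

By M.~Hall's theorem \cite{Ha49}, a finitely generated subgroup of a free group is an intersection of subgroups of finite index. Hence $\Delta=\bigcap_n\Gamma_n$ for a decreasing sequence of finite index subgroups $\Gamma_n\subseteq\Gamma'$. Any elements $g_n\in\Gamma_n\setminus\Delta$ satisfy the hypothesis of Proposition \ref{stabilizer}. By (F6), the resulting Toeplitz subshift has a universal orbit equivalence relation.
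\end{proof}

\begin{thebibliography}{CeCoGo23}

\bibitem[BK96]{BK96} H. Becker and A. S. Kechris, {\it The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem[CeCoGo23]{CeCoGo23} P. Cecchi-Bernales, M. I. Cortez and J. G\'omez, {\it Invariant measures of Toeplitz subshifts on non-amenable groups}, arXiv:2305.09835.

\bibitem[CoPe08]{CoPe08} M. I. Cortez and S. Petite, {\it $G$-odometers and their almost one-to-one extensions}, J. Lond. Math. Soc. (2) {\bf 78} (2008), 1--20.

\bibitem[DJK94]{DJK94} R. Dougherty, S. Jackson and A. S. Kechris, {\it The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. {\bf 341} (1994), 193--225.

\bibitem[Do06]{Do06} T. Downarowicz, {\it Minimal models for noninvertible and not uniquely ergodic systems}, Israel J. Math. {\bf 156} (2006), 93--110.

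\bibitem[DoKa15]{DoKa15} T. Downarowicz and S. Kasjan, {\it Odometers and Toeplitz systems revisited in the context of Sarnak's conjecture}, Studia Math. {\bf 229} (2015), 45--72.

\bibitem[El21]{El21} G. Elek, {\it Free minimal actions of countable groups with invariant probability measures}, Ergodic Theory Dynam. Systems {\bf 41} (2021); arXiv:1805.11149.

\bibitem[FM77]{FM77} J. Feldman and C. C. Moore, {\it Ergodic equivalence relations, cohomology, and von Neumann algebras. I}, Trans. Amer. Math. Soc. {\bf 234} (1977), 289--324.

\bibitem[FKSV]{FKSV} J. Frisch, A. S. Kechris, F. Shinko and Z. Vidny\'anszky, {\it Realizations of countable Borel equivalence relations}, arXiv:2109.12486.

\bibitem[FW89]{FW89} H. Furstenberg and B. Weiss, {\it On almost 1-1 extensions}, Israel J. Math. {\bf 65} (1989), 311--322.

\bibitem[Go23]{Go23} J. G\'omez, {\it Topo-isomorphisms of irregular Toeplitz subshifts for residually finite groups}, arXiv preprint, September 2023.

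\bibitem[Ha49]{Ha49} M. Hall, Jr., {\it Coset representations in free groups}, Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

\bibitem[HKL90]{HKL90} L. Harrington, A. S. Kechris and A. Louveau, {\it A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. {\bf 3} (1990), 903--928.

\bibitem[HaZi26]{HaZi26} Y. Hartman and T. Zimhoni, {\it Minimal models for free quasi-invariant and stationary actions}, arXiv:2611.20055.

\bibitem[JaKe69]{JaKe69} K. Jacobs and M. Keane, {\it $0$-$1$-sequences of Toeplitz type}, Z. Wahrsch. Verw. Gebiete {\bf 13} (1969), 123--131.

\bibitem[Ke95]{Ke95} A. S. Kechris, {\it Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[KM04]{KM04} A. S. Kechris and B. D. Miller, {\it Topics in orbit equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem[Na90]{Na90} M. G. Nadkarni, {\it On the existence of a finite invariant measure}, Proc. Indian Acad. Sci. Math. Sci. {\bf 100} (1990), 203--220.

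\bibitem[So02]{So02} S. Solecki, {\it The space of composants of an indecomposable continuum}, Adv. Math. {\bf 166} (2002), 149--192.

\bibitem[We12]{We12} B. Weiss, {\it Minimal models for free actions}, in {\it Dynamical systems and group actions}, 249--264, Contemp. Math. 567, Amer. Math. Soc., 2012.

\bibitem[Wi84]{Wi84} S. Williams, {\it Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete {\bf 67} (1984), 95--107.

\end{thebibliography}
\end{document}
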